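# A short proof of the product theorem for the disguised toric locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boros, Craciun, Henriksson, Jin and Rojas La Luz proved that the disguised toric locus of a reaction network is homeomorphic to the product of a stoichiometric class and a flux cone, provided the kinetic and stoichiometric subspaces coincide. The locus is therefore a contractible manifold with boundary. We give a short proof that assumes no theorem of reaction network theory. One argument on a small sphere gives both injectivity and continuity of the inverse, without linear stability or the implicit function theorem. Polyhedrality of the flux cone follows by looking at a vertex of largest norm. We also recover the description of the interior of the locus by a maximal graph.

## 1. Definitions and statements

Products, inverses, exponentials and logarithms of vectors are taken coordinatewise. We write $x^y=\prod_i x_i^{y_i}$, and $|\cdot|$ is the Euclidean norm.

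As in [1], a *network* is a finite simple directed graph with vertices in $\mathbb Z^n$. Isolated vertices play no role, so we identify a network with its set of edges.

A *weighting* $a$ assigns a number $a_{yz}\ge0$ to each ordered pair of distinct points of $\mathbb Z^n$, with only finitely many nonzero. Its support is a network, and its mass-action vector field on $\mathbb R^n_{>0}$ is
$$
f_a(x)=\sum_y x^y\,w_y(a),\qquad w_y(a)=\sum_z a_{yz}(z-y).
$$
Two weightings are *dynamically equal*, written $a\sim b$, if $f_a=f_b$. Since monomials are linearly independent, this means that $w_y(a)=w_y(b)$ for all $y$.

The group $\mathbb R^n_{>0}$ acts on weightings by $(x\cdot a)_{yz}=x^ya_{yz}$, and
$$
f_{x\cdot a}(x')=f_a(xx'). \tag{1}
$$
The action preserves supports and the relation $\sim$.

A weighting $\gamma$ is a *circulation* (a vertex-balanced flux) if $\sum_z\gamma_{yz}=\sum_z\gamma_{zy}$ for every $y$. A weighting $\lambda$ is *toric* if $x\cdot\lambda$ is a circulation for some $x\in\mathbb R^n_{>0}$.

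Fix a network $G=(V,E)$. We assume $E\ne\emptyset$, since otherwise the spaces in the theorems below are single points. Vectors in $\mathbb R^E_{\ge0}$ are regarded as weightings. For a network $H$, put
$$
\begin{aligned}
F(H)&=\{\beta\in\mathbb R^E_{>0}:\ \beta\sim\gamma\text{ for some circulation }\gamma\text{ with support }H\},\\
K(H)&=\{\kappa\in\mathbb R^E_{>0}:\ \kappa\sim\lambda\text{ for some toric }\lambda\text{ with support }H\}.
\end{aligned}
$$
The *disguised toric flux cone* is $F=\bigcup_HF(H)$ and the *disguised toric locus* is $K=\bigcup_HK(H)$, where $H$ ranges over all networks. In [1] these are denoted $\mathcal F^{\rm dt}(G)$ and $\mathcal K^{\rm dt}(G)$. Directly from the definitions,
$$
\kappa\in K(H)\iff x\cdot\kappa\in F(H)\text{ for some }x\in\mathbb R^n_{>0}. \tag{2}
$$

The *stoichiometric subspace* is $S=\operatorname{span}\{z-y:(y,z)\in E\}$. For $\kappa\in\mathbb R^E_{>0}$, the *kinetic subspace* $S^\kappa\subseteq S$ is the span of the values of $f_\kappa$. Fix any $x_0\in\mathbb R^n_{>0}$ and put $P=(x_0+S)\cap\mathbb R^n_{>0}$.

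The main theorem of [1] is the following.

**Theorem A.** *Suppose that $K\neq\emptyset$ and that $S^\kappa=S$ for all $\kappa\in\mathbb R^E_{>0}$. Then*
$$
\Psi:P\times F\to K,\qquad \Psi(x,\beta)=x^{-1}\cdot\beta=(\beta_{yz}\,x^{-y})_{(y,z)\in E},
$$
*is a homeomorphism. In particular, $K$ is a contractible manifold with (possibly empty) boundary, of dimension $\dim S+\dim F$.*

A companion theorem identifies the interior. Let $Y$ be the set of source vertices of $G$. Call a network $H$ with vertices in $Y$ *admissible* if each of its components is strongly connected, and $\kappa\sim\lambda$ for some $\kappa\in\mathbb R^E_{>0}$ and some weighting $\lambda$ with support $H$.

**Theorem B.** *Suppose that $K\ne\emptyset$. There is a largest admissible network $G^{\max}$, and $K=\bigcup_{H\subseteq G^{\max}}K(H)$. Under the hypothesis of Theorem A, the manifold interior of $K$ is $K(G^{\max})$.*

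## 2. Previous work and what is new

The disguised toric locus was introduced in [2]. Craciun, Jin and Sorea [3] proved the product decomposition for the ordinary toric locus, using the matrix-tree theorem. Craciun, Deshpande and Jin proved that $K$ is path-connected [4] and computed its dimension [5].

Theorems A and B are due to Boros, Craciun, Henriksson, Jin and Rojas La Luz [1], and theirs is the only proof I know. Their proof of Theorem A uses the construction of $G^{\max}$ and four outside theorems. The table lists these theorems and what takes their place here.

| Input to the proof in [1] | In this paper |
|---|---|
| Linear stability of vertex-balanced equilibria [6, 7, 8], combined with the implicit function theorem | Not needed. Step 2 gives continuity without derivatives. |
| The Horn–Jackson existence and uniqueness theorem [9] | Its basic inequality and existence argument are proved in Lemma 1 and Step 1. Uniqueness needs no separate proof. |
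| The Feinberg–Horn theorem on kinetic subspaces [10], which identifies $S$ with the stoichiometric subspace of each realizing network | Not needed. The equality case of Lemma 1 suffices. |
| The Craciun–Jin–Yu theorem that source vertices suffice [11] | Not needed for Theorem A. Step 3 uses a bound on norms. |

Müller, Deshpande and Regensburger [12], in work on computing $K$, have since streamlined the proof of the last input and described $F$ without $G^{\max}$. Their description still rests on that input.

**What is new is the proof of Theorem A**, specifically Step 2 and the first paragraph of Step 3. Beyond calculus and compactness, the proof uses one textbook fact: a linear image of a polyhedral cone is a polyhedral cone [13, Chapter 1].

Several ideas are borrowed. Lemma 1 is the inequality of Horn and Jackson with its standard proof [7, 9, 14]. The minimization in Step 1 is the classical existence argument for Birch's theorem [7, 15]. Step 2 combines sign vectors, a familiar tool for uniqueness [16], with a segment argument in the spirit of Minty [17]. That reactions point inward at extreme vertices is the idea behind endotactic networks [18].

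## 3. Proof of Theorem A

**Lemma 1.** *Let $\beta\in F(H)$ and $u\in\mathbb R^n$. Then*
$$
\langle u,f_\beta(e^u)\rangle\le0 .
$$
*If equality holds, then $u\perp S^\beta$ and $e^u\cdot\beta\in F(H)$.*

*Proof.* Let $\gamma\sim\beta$ be a circulation with support $H$. For real $r,r'$ we have $e^r(r'-r)\le e^{r'}-e^r$, with equality only if $r=r'$. Hence
$$
\langle u,f_\beta(e^u)\rangle=\sum_{y,z}\gamma_{yz}\,e^{\langle u,y\rangle}\langle u,z-y\rangle
\le\sum_{y,z}\gamma_{yz}\big(e^{\langle u,z\rangle}-e^{\langle u,y\rangle}\big)=0,
$$
where the last sum vanishes because $\gamma$ is a circulation.

Equality forces $\langle u,y\rangle=\langle u,z\rangle$ on every edge $(y,z)$ of $H$. Then $u$ is orthogonal to all values of $f_\gamma=f_\beta$. Moreover, in $e^u\cdot\gamma$ all edges entering or leaving a vertex $y$ are multiplied by the same factor $e^{\langle u,y\rangle}$. So $e^u\cdot\gamma$ is a circulation with support $H$, and $e^u\cdot\beta\sim e^u\cdot\gamma$. ∎

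The map $\Psi$ is continuous, and by (2) it sends $P\times F(H)$ into $K(H)$.

### Step 1. $\Psi$ maps $P\times F(H)$ onto $K(H)$ for every $H$

Let $\kappa\in K(H)$, and choose $x^*$ with $\beta=x^*\cdot\kappa\in F(H)$. Consider the function
$$
u\longmapsto\sum_i\big(x_i^*e^{u_i}-(x_0)_i\,u_i\big).
$$
Its $i$th summand is bounded below and tends to $+\infty$ as $|u_i|\to\infty$. So its restriction to $S^\perp$ attains a minimum at some $u$. There the gradient $x^*e^u-x_0$ lies in $S$, which says that $x=x^*e^u$ belongs to $P$.

Since $u\in S^\perp$ and $f_\beta$ takes values in $S$, equality holds in Lemma 1. Thus $x\cdot\kappa=e^u\cdot\beta\in F(H)$, and $\kappa=\Psi(x,x\cdot\kappa)$.

### Step 2. $\Psi$ is injective and its inverse is continuous

Let
$$
D=\{v\in\mathbb R^n:\ \text{there is }s\in S\text{ with }v_is_i>0\text{ whenever }v_i\ne0\}.
$$
For fixed $s$, these $v$ form a closed cone that depends only on the signs of the coordinates of $s$. So $D$ is a finite union of closed cones. No nonzero $v\in D$ is orthogonal to $S$, since $\langle v,s\rangle>0$. For $x,x'\in P$ we have $\log x'-\log x\in D$, by taking $s=x'-x$.

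Fix $(x,\beta)\in P\times F$ and $\varepsilon>0$. Put $\kappa=\Psi(x,\beta)$ and $D_\varepsilon=\{v\in D:|v|=\varepsilon\}$. Since $S^\beta=S$, Lemma 1 and (1) give
$$
\langle v,f_\kappa(xe^v)\rangle=\langle v,f_\beta(e^v)\rangle<0\qquad(v\in D_\varepsilon).
$$
As $D_\varepsilon$ is compact, $\kappa$ has a neighborhood $U$ in $\mathbb R^E_{>0}$ such that
$$
\langle v,f_{\kappa'}(xe^v)\rangle<0\qquad(v\in D_\varepsilon,\ \kappa'\in U). \tag{3}
$$

**Claim.** *If $(x',\beta')\in P\times F$ and $\kappa'=\Psi(x',\beta')\in U$, then $|\log x'-\log x|\le\varepsilon$.*

Otherwise $x'=xe^{(1+t)v}$ with $v\in D_\varepsilon$ and $t>0$, so that $x'e^{-tv}=xe^v$. Apply Lemma 1 to $\beta'$ and $u=-tv$, and then use (1) and (3):
$$
0\ \ge\ \langle -tv,f_{\beta'}(e^{-tv})\rangle\ =\ -t\,\langle v,f_{\kappa'}(xe^v)\rangle\ >\ 0 .
$$
This contradiction proves the claim.

If $\kappa'=\kappa$, the claim applies for every $\varepsilon$, so $x'=x$. Thus $\kappa$ determines $x$, and hence also $\beta=x\cdot\kappa$. The claim now says that $x$ depends continuously on $\kappa\in K$, and then so does $\beta$. Together with Step 1, this shows that $\Psi$ is a homeomorphism.

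### Step 3. $P\times F$ is a contractible manifold with boundary

Let $\beta\in F$ and let $\gamma\sim\beta$ be a circulation. If $\gamma\ne0$, choose a vertex $y$ of largest norm in its support. By balance, $y$ has an outgoing edge. Every such edge $(y,z)$ satisfies
$$
2\langle y,z-y\rangle=|z|^2-|y|^2-|z-y|^2<0 .
$$
Therefore $w_y(\beta)=w_y(\gamma)\neq0$, and so $y\in V$. It follows that all vertices of $\gamma$ lie in the fixed finite set
$$
B=\{z\in\mathbb Z^n:\ |z|\le\max_{p\in V}|p|\}.
$$

Consider the pairs $(\beta,\gamma)$ such that $\beta\in\mathbb R^E_{\ge0}$, $\gamma$ is a circulation on $B$, and $\beta\sim\gamma$. They are defined by finitely many homogeneous linear equations and weak inequalities. Their projection $C$ to $\mathbb R^E$ is therefore a polyhedral cone, and we have just shown that
$$
F=C\cap\mathbb R^E_{>0}.
$$
So $F$ is a convex, relatively open subset of $C$. It is nonempty by (2), and hence $\dim F=\dim C$.

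We recall why $C$ is homeomorphic to a closed half-space. Inside $L=\operatorname{span}C$, write $C=\{\ell_1\ge0,\dots,\ell_m\ge0\}$ with nonzero linear forms $\ell_j$. Here $m\ge1$, because $\{0\}\ne C\subseteq\mathbb R^E_{\ge0}$. Pick $c$ in the relative interior of $C$, scale the forms so that $\ell_j(c)=1$, and put $\mu=\min_j\ell_j$. Then $\mu(\xi+tc)=\mu(\xi)+t$, so
$$
L\to(L/\mathbb Rc)\times\mathbb R,\qquad \xi\mapsto([\xi],\mu(\xi)),
$$
is a homeomorphism, with inverse $([\xi],t)\mapsto\xi+(t-\mu(\xi))c$. It carries $C$ onto $\{t\ge0\}$ and $\operatorname{relint}C$ onto $\{t>0\}$.

Finally, $P$ is a nonempty convex open subset of $x_0+S$. So $P\times F$ is a manifold with boundary, of dimension $\dim S+\dim F$, with interior $P\times\operatorname{relint}F$. It is convex, hence contractible. This proves Theorem A. ∎

## 4. Proof of Theorem B

The network $G^{\max}$ is defined in terms of source vertices, so here we do need the reduction of Craciun, Jin and Yu. For completeness we include their argument [11]; see also [12].

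**Lemma 2.** *Every $\beta\in F$ is dynamically equal to a circulation on $Y$.*

*Proof.* Let $\gamma\sim\beta$ be a circulation whose support has a vertex $p\notin Y$. Put $\Gamma=\sum_z\gamma_{pz}=\sum_y\gamma_{yp}>0$ and $q_z=\gamma_{pz}/\Gamma$. Then $\sum_zq_z=1$. Also $\sum_zq_zz=p$, because $w_p(\gamma)=w_p(\beta)=0$. Delete $p$ and set
$$
\gamma'_{yz}=\gamma_{yz}+\gamma_{yp}\,q_z\qquad(y,z\ne p),
$$
temporarily allowing loops. At each remaining vertex $y$, the outflow, the inflow and the vector $w_y$ are unchanged. Discarding the loops affects neither balance nor $w_y$. We obtain a circulation dynamically equal to $\beta$ with fewer vertices outside $Y$, and we repeat. ∎

*The maximal network.* Let $X$ be the set of pairs $(\beta,\gamma)$ such that $\beta\in\mathbb R^E_{>0}$, $\gamma$ is a circulation on $Y$, and $\beta\sim\gamma$. By Lemma 2, $X$ projects onto $F$. The set $X$ is closed under addition, and only finitely many supports occur. So there is $(\beta^\circ,\gamma^\circ)\in X$ such that the support $M$ of $\gamma^\circ$ contains the support of every $\gamma$ occurring in $X$.

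The support of a circulation is a union of directed cycles, so $M$ is admissible. Conversely, let $H$ be admissible, with $\kappa\sim\lambda$ as in the definition. We rescale as in [1]. A finite irreducible continuous-time Markov chain has a positive stationary distribution [19, Chapter 3]. Applied to each component of $H$, this gives numbers $\chi_y>0$ such that $(\chi_y\lambda_{yz})$ is a circulation. Put $\chi_y=1$ for $y$ outside $H$. Then $((\chi_y\kappa_{yz}),(\chi_y\lambda_{yz}))\in X$, so $H\subseteq M$.

Thus $M=G^{\max}$ and $F=\bigcup_{H\subseteq M}F(H)$. By (2), $K=\bigcup_{H\subseteq M}K(H)$.

*The interior.* Let $W\subseteq\mathbb R^E\times\mathbb R^M$ be the linear space defined by the balance equations for $\gamma$ and the equations $w_y(\beta)=w_y(\gamma)$. Let $\pi$ be the projection to $\mathbb R^E$. The set $F(M)$ is the image under $\pi$ of the strictly positive part of $W$, so it is open in $\pi(W)$. Since $F(M)\subseteq F\subseteq\pi(W)$, we get $F(M)\subseteq\operatorname{relint}F$.

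Conversely, let $\beta\in\operatorname{relint}F$. For small $\varepsilon>0$ we have $\beta-\varepsilon\beta^\circ\in F$, so $(\beta-\varepsilon\beta^\circ,\gamma)\in X$ for some $\gamma$. Then $\beta\sim\gamma+\varepsilon\gamma^\circ$, which is a circulation with support $M$.

Hence $\operatorname{relint}F=F(M)$. By Steps 1–3, the manifold interior of $K$ is $\Psi(P\times F(M))=K(M)$. ∎

## 5. Remarks

**The exact hypothesis.** The proof used $S^\beta=S$ only for $\beta\in F\subseteq K$. In fact, *$\Psi$ is a homeomorphism if and only if $S^\kappa=S$ for every $\kappa\in K$.* For necessity, suppose that $\kappa\in K$ and $S^\kappa\ne S$. Step 1 works with $S^\kappa$ in place of $S$ and any point of $P$ in place of $x_0$. It produces a preimage $(x,\beta)$ of $\kappa$ with $x$ in any prescribed coset of $S^\kappa$ that meets $P$. There is more than one such coset, so $\Psi$ is not injective.

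**Dimension.** In [1], dimension means semialgebraic dimension. The formula holds in that sense too, because $\Psi$ is a semialgebraic bijection and such maps preserve dimension [20, Section 2.8].

**Real exponents.** In Sections 3 and 4, integrality of the vertices is used only to make $B$ finite. Lemma 2 allows $Y$ to be used in place of $B$. So both theorems also hold for networks with vertices in $\mathbb R^n$, with dimension understood as manifold dimension.
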